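# A short proof of the ℓ₁ tree-fitting theorem, with optimal constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yim and Gilbert proved that every $n$-point metric $d$ can be fitted, in time $O(n^3\log n)$, by a tree metric with total error at most $8\binom{n-1}{3}\operatorname{AvgHyp}(d)$. The core of their proof clusters a chain of graphs hierarchically, with at most four disagreements per bad triangle at every level. We give a shorter proof with a simpler algorithm: merge two clusters when more than half of the pairs between them are edges. The analysis consists of one induction and one double count. It keeps all the running times and halves all the constants. One further paragraph reduces the constants 4 and 8 to their optimal values, 1 and 2.

## 1. The theorem

Let $X$ be a set of $n$ points. A *bad triangle* of a graph $G$ on $X$ is a triple spanning exactly two edges, and $\operatorname{bad}(G)$ is the number of bad triangles. A *disagreement* between $G$ and a partition $P$ of $X$ is an edge between two parts or a non-edge inside a part. Let $\operatorname{dis}(G,P)$ be the number of disagreements.

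The *gap* of three real numbers is their maximum minus their median. For a metric $d$ on $X$, put
$$tp(d;x,y,z)=\operatorname{gap}\big(d(x,y),\,d(y,z),\,d(x,z)\big),$$
$$fp(d;w,x,y,z)=\tfrac12\operatorname{gap}\big(d(x,y)+d(w,z),\ d(y,z)+d(w,x),\ d(x,z)+d(w,y)\big).$$
These are the three-point and four-point defects of [1]. As in that paper:

- $\|\Delta(d)\|_1$ is the sum of $tp$ over all triples;
- $\|\Delta_w(d)\|_1$ is the sum of $fp$ over all quadruples containing $w$;
- $\operatorname{AvgHyp}(d)$ is the mean of $fp$ over all quadruples.

Pairs, triples and quadruples are unordered, and $\|d-d'\|_1$ is the sum of $|d-d'|$ over all pairs. As in [1], trees may have extra vertices and edges of length zero.

**Theorem.** The following hold with $c=1$. All the algorithms are deterministic.

**(a)** Let $e_1,\dots,e_N$ be any ordering of the pairs of $X$, and let $G_t=(X,\{e_1,\dots,e_t\})$. In time $O(n^2)$ one can compute partitions $P_0,\dots,P_N$, each refining the next and presented as a list of merges, such that
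$$\operatorname{dis}(G_t,P_t)\le c\,\operatorname{bad}(G_t)\qquad\text{for every }t.$$

**(b)** Given a metric $d$, in time $O(n^2\log n)$ one can compute an ultrametric $u$ with
$$\|d-u\|_1\le c\,\|\Delta(d)\|_1 .$$

**(c)** Given also $w\in X$, in time $O(n^2\log n)$ one can compute a tree metric $d_T$ with $d_T(w,\cdot)=d(w,\cdot)$ and
$$\|d-d_T\|_1\le 2c\,\|\Delta_w(d)\|_1 .$$

**(d)** For $n\ge4$, in time $O(n^3\log n)$ one can compute a tree metric $d_T$ with
$$\|d-d_T\|_1\le 2c\min_w\|\Delta_w(d)\|_1\le 2c\binom{n-1}{3}\operatorname{AvgHyp}(d).$$

### Previous results

Yim and Gilbert [1, Theorems 3.3–3.5] proved (a)–(d) with $c=4$. Part (d) is the main result stated in their introduction, and part (a) contains the difficulty. I know of no other proof and no better constant.

For a single graph, the pivot argument of Ailon, Charikar and Newman [2] gives a partition with at most $\operatorname{bad}(G)$ disagreements. It does not give nested partitions for a chain of graphs. Cohen-Addad et al. [3] approximate the best $\ell_1$ tree fit within a constant factor, which does not by itself bound the error in terms of hyperbolicity. Yim [4] recently used random pivots to bound the mean error by $O(b^{2/3}\mathrm{Hyp}^{1/3})$, for similarities in $[0,b]$ with average hyperbolicity $\mathrm{Hyp}$. That estimate depends on the range $b$ and does not imply the linear bounds above.

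### What is new

Section 2 gives a new proof of (a) with $c=2$. Section 3 deduces (b)–(d), which completes the proof of the Yim–Gilbert theorem. Section 4 is an optional supplement that obtains $c=1$ and shows that this is optimal. No outside result is used. We replace the merge rule of [1] by a simpler one, so our guarantees concern the new rule rather than the procedure HCCTriangle.

The rule itself is classical. It is a form of median or proportional-link linkage [5, 6]. What is new is its analysis, chiefly Lemmas 1 and 3 and the uniform treatment of the two kinds of disagreement. Inequality (4) below is the two-variable Efron–Stein inequality [7]. From [1] I keep the edge-by-edge framework, the idea of finding bad triangles on the boundary of a neighbourhood, and the integration over thresholds. The passage from ultrametrics to trees is standard [8, 9].

## 2. Proof of (a) with $c=2$

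**Algorithm.** Start with singleton clusters and insert the edges $e_1,e_2,\dots$ in order. Write $e(A,B)$ for the current number of edges between $A$ and $B$. If the new edge joins distinct clusters $A,B$ and now $e(A,B)>\frac12|A||B|$, merge them. Let $P_t$ be the partition after step $t$.

Store the cluster of each vertex, the cluster sizes and the table $e(A,B)$. An insertion costs $O(1)$, and each of the at most $n-1$ merges costs $O(n)$. The total time is $O(n^2)$.

After every step $t$,
$$
\begin{aligned}
e(A,B)&>\tfrac12|A||B| &&\text{if $A$ and $B$ have been merged with each other,}\\
e(A,B)&\le\tfrac12|A||B| &&\text{if $A$ and $B$ are distinct parts of $P_t$.}
\end{aligned}\tag{1}
$$
The first line holds because edges are never removed. An insertion can violate the second line for only one pair $A,B$, and that pair is then merged. The inequality for $A\cup B$ and any other part $C$ is the sum of those for $A,C$ and $B,C$.

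Fix $t$ and work in $G_t$. From now on, a *cluster* is a part of any of $P_0,\dots,P_t$. For a function $f:S\to\{\pm1\}$ on a finite set, let
$$m(f)=\tfrac12\Big(|S|-\Big|\sum_{s\in S}f(s)\Big|\Big)$$
be the number of occurrences of its minority sign. If $S$ is a cluster, let $\operatorname{cut}(f)$ be the number of edges inside $S$ whose ends have opposite signs.

**Lemma 1 (clusters expand).** For every cluster $C$ and every $f:C\to\{\pm1\}$, we have $m(f)\le\operatorname{cut}(f)$.

*Proof.* We use induction on $|C|$; singletons are trivial. Suppose $C$ was formed by merging $A$ and $B$. Let $\alpha$ and $\beta$ be the sums of $f$ over $A$ and $B$, and let $k$ be the number of $A$–$B$ edges whose ends have opposite signs.

Exactly $\frac12(|A||B|+\alpha\beta)$ pairs in $A\times B$ have equal signs, so (1) gives
$$k>-\tfrac12\alpha\beta. \tag{2}$$
Since $\operatorname{cut}(f)=\operatorname{cut}(f|_A)+\operatorname{cut}(f|_B)+k$, it suffices to show that $k$ is at least the integer
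$$p:=m(f)-m(f|_A)-m(f|_B)=\tfrac12\big(|\alpha|+|\beta|-|\alpha+\beta|\big).$$
If $p>0$, then $\alpha$ and $\beta$ have opposite signs and $p=\min(|\alpha|,|\beta|)$. Hence (2) gives $k>p^2/2>p-1$. ∎

For disjoint clusters $A,B$, let $\operatorname{bad}(A,B)$ be the number of bad triangles that lie in $A\cup B$ and meet both $A$ and $B$.

**Lemma 2.** For disjoint clusters $A,B$,
$$\min\big(e(A,B),\ |A||B|-e(A,B)\big)\le2\operatorname{bad}(A,B).$$

*Proof.* For $f:S\to\{\pm1\}$, put
$$v(f)=\frac{\#\{(s,s')\in S^2: f(s)\ne f(s')\}}{|S|}=2m(f)\Big(1-\frac{m(f)}{|S|}\Big).$$
Then $m(f)\le v(f)\le 2m(f)$. When $S$ is a cluster, Lemma 1 therefore gives
$$v(f)\le 2\operatorname{cut}(f).\tag{3}$$

Let $M$ be the $A\times B$ matrix with entry $+1$ at edges and $-1$ at non-edges. The quantity to be bounded is $m(M)$. If $M(a,b)\ne M(a',b')$, then $M(a,b)\ne M(a,b')$ or $M(a,b')\ne M(a',b')$. Counting the tuples $(a,b,a',b')$ and dividing by $|A||B|$ gives
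$$v(M)\le\sum_L v(L),\tag{4}$$
where $L$ runs over all rows and columns of $M$. Each $L$ is a sign function on a cluster, so
$$m(M)\le v(M)\le2\sum_L\operatorname{cut}(L).$$

For the row of $a$, $\operatorname{cut}(L)$ counts the edges $bb'$ inside $B$ with exactly one end adjacent to $a$. Each of them gives a bad triangle $\{a,b,b'\}$. Columns likewise give bad triangles $\{a,a',b\}$. All these triangles are distinct, so $\sum_L\operatorname{cut}(L)\le\operatorname{bad}(A,B)$. ∎

**Proof of (a).** Call $\{A,B\}$ a *block* if it is of either kind listed in (1). Every pair of vertices crosses exactly one block: the merge that first united them, or else the two parts of $P_t$ that contain them.

Across a block of the first kind, the disagreements are the non-edges. Across a block of the second kind, they are the edges. By (1), in both cases their number is the minimum in Lemma 2. A triangle counted by $\operatorname{bad}(A,B)$ has two of its three pairs crossing $\{A,B\}$, so it is counted for no other block. Therefore
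$$\operatorname{dis}(G_t,P_t)\le2\sum_{\text{blocks }\{A,B\}}\operatorname{bad}(A,B)\le2\operatorname{bad}(G_t).\qquad∎$$

## 3. From partitions to trees

Suppose the algorithm satisfies (a) with constant $c$. We deduce (b)–(d) with the same $c$.

**Proof of (b).** For use in (c), we allow $d$ to be any real function on pairs. Sort the pairs by increasing $d$, breaking ties arbitrarily, and run the algorithm. The last graph is complete, so by (1) the last partition has one part. For $x\ne y$, put $u(x,y)=d(e_t)$, where $t$ is the step that unites $x$ and $y$. Sorting dominates the running time, which is $O(n^2\log n)$.

For real $s$, let $t(s)$ be the number of pairs with $d\le s$. These pairs are the edges of $G_{t(s)}$, and the pairs with $u\le s$ are those inside the parts of $P_{t(s)}$. It follows that $u(x,y)\le\max(u(x,z),u(z,y))$. If $d$ is a metric, then $u$ is positive on pairs and so is an ultrametric.

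A pair $xy$ is a disagreement for an interval of values of $s$ of length $|d(x,y)-u(x,y)|$. A triple is bad exactly when $s$ is at least the median, and less than the maximum, of its three $d$-values. Hence
$$\|d-u\|_1=\int_{\mathbb R}\operatorname{dis}(G_{t(s)},P_{t(s)})\,ds\le c\int_{\mathbb R}\operatorname{bad}(G_{t(s)})\,ds=c\,\|\Delta(d)\|_1.\qquad∎$$

**Proof of (c).** Put $r(x)=d(w,x)$. On pairs of $X\setminus\{w\}$, consider the Gromov product
$$g(x,y)=\tfrac12\big(r(x)+r(y)-d(x,y)\big).$$
The triangle inequality gives $0\le g(x,y)\le r(x)$. Adding a constant to three numbers does not change their gap, so $tp(-g;x,y,z)=fp(d;w,x,y,z)$. Applying (b) to $-g$ gives $u$ with
$$\|g+u\|_1\le c\,\|\Delta_w(d)\|_1.$$

Let $T$ be the binary tree of merges, with $w$ attached above its top node. Give $w$ depth $0$, give each leaf $x$ depth $r(x)$, and give a merge made at step $t$ depth $g(e_t)$.

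Depth never decreases as we move away from $w$. Indeed, $g\ge0$, the pairs are inserted in nonincreasing order of $g$, and the first merge involving $x$ is triggered by a pair $xz$, for which $g(x,z)\le r(x)$. So we may take differences of depths as edge lengths.

Then $d_T(w,x)=r(x)$. The lowest common ancestor of two leaves $x,y$ has depth $-u(x,y)$, so
$$d_T(x,y)=r(x)+r(y)+2u(x,y)=d(x,y)+2\big(g(x,y)+u(x,y)\big).$$
Thus $\|d-d_T\|_1=2\|g+u\|_1\le2c\,\|\Delta_w(d)\|_1$. The work beyond (b) takes time $O(n^2)$. ∎

**Proof of (d).** Run (c) for each of the $n$ roots and keep the tree with the least error. The second inequality in (d) follows from
$$\frac1n\sum_w\|\Delta_w(d)\|_1=\frac4n\binom n4\operatorname{AvgHyp}(d)=\binom{n-1}3\operatorname{AvgHyp}(d).\qquad∎$$

This proves the Yim–Gilbert theorem with every constant halved.

## 4. The optimal constant

The factor 2 entered only through (3). A slightly stronger induction hypothesis removes it.

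**Lemma 3.** For every cluster $C$ and every $f:C\to\{\pm1\}$,
$$v(f)\le\min\big(2m(f),\,|C|-1\big)\le\operatorname{cut}(f).$$

*Proof.* The first inequality is immediate from the definition of $v$. Write $\langle s\rangle=\max(|s|,1)$. The second inequality says that $\operatorname{cut}(f)\ge|C|-\langle\sum f\rangle$, which holds for singletons. In the notation of Lemma 1, the induction step requires
$$k\ge D:=\langle\alpha\rangle+\langle\beta\rangle-\langle\alpha+\beta\rangle.$$
If $\alpha\beta>0$, then $D=0$. If $\alpha\beta=0$, then $D=1$, and $k>0$ by (2). If $\alpha\beta<0$, put $p=\min(|\alpha|,|\beta|)$ and use (2) again:

- If $|\alpha|=|\beta|$, then $D=2p-1$ and $k>p^2/2\ge2p-2$, because $(p-2)^2\ge0$.
- Otherwise $D=2p$ and $k>p(p+1)/2\ge 2p-1$, because $(p-1)(p-2)\ge0$ for integer $p$.

Since $k$ is an integer, $k\ge D$ in every case. ∎

Using Lemma 3 in place of (3) removes the factor 2 from Lemma 2. This proves the Theorem with $c=1$.

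**No smaller $c$ is possible.** We use the example from [1]. Let $n\ge4$, let $d(x,y)=d(x,z)=1$, and let all other distances be $2$. Let $w$ be any fourth point.

- The graph of pairs at distance 1 has exactly one bad triangle, and every partition has a disagreement on that triangle. So (a) is sharp.
- We have $\|\Delta(d)\|_1=1$. Every ultrametric satisfies $u(y,z)\le\max(u(x,y),u(x,z))$, which forces error at least 1. So (b) is sharp.
- We have $\|\Delta_w(d)\|_1=\frac12$. The three distance sums on $\{w,x,y,z\}$ are $4,3,3$. In a tree metric the two largest sums are equal, which forces error at least 1. So (c) is sharp, and so is (d) at $n=4$.

## 5. Comparison with the original proof

The rule in [1] merges two clusters when *every vertex* of each is adjacent to at least half of the other. Its analysis has five steps:

1. an inductive minimum-degree lemma;
2. a lower bound on cuts;
3. a common-neighbour count for the non-edges inside clusters;
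4. a three-case lemma for the edges between two clusters that fail the merge test;
5. a second induction over time, again with three cases, to extend that bound to all pairs of current clusters.

The $O(n^2)$ implementation also maintains three linked tables.

The majority test is additive, so invariant (1) is immediate and one table suffices. That invariant makes the disagreements of both kinds a minority in their block. A single estimate, Lemma 2, then bounds them all, and the only structural fact it needs is Lemma 1.
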